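\documentclass[10pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}

\title{Rabinowitz Floer homology with a slow Lagrange multiplier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\it Abstract: }We give a short proof of the theorem of Cieliebak,
Frauenfelder and Paternain on the Rabinowitz Floer homology of tame
stable and of virtually contact hypersurfaces. The homology exists, it is
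a homotopy invariant, displaceability forces it to vanish, and its
vanishing forces a closed characteristic. We keep the action functional
and change the metric, so that the Lagrange multiplier moves slowly when
it is large. One elementary estimate then controls the multiplier in all
four statements and for both classes. Its only geometric input is a
linear bound for the periods of nearby closed orbits in terms of their
symplectic area.

\tableofcontents

\section{Introduction}\label{sec:intro}

This paper is about the Rabinowitz Floer homology of hypersurfaces which
need not be of contact type. The theory is due to Cieliebak and
Frauenfelder~\cite{CF}. Together with Paternain~\cite{CFP}, they extended
it to two classes of hypersurfaces that occur as energy levels of
magnetic flows. We obtain this extension by a shorter argument, which
treats both classes at once.

Throughout, $(V,\om)$ is a connected symplectic manifold with
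$\om|_{\pi_2(V)}=0$. It is {\em geometrically bounded}: we fix a complete
metric $g$, with an upper bound on the sectional curvature and a positive
lower bound on the injectivity radius, such that $\om$ is bounded and
$\om(\xi,J_0\xi)\geq c|\xi|^2$ for some $c>0$ and some compatible almost
complex structure $J_0$. Hypersurfaces $\Sigma$ are closed and
{\em separating}, so $V\setminus\Sigma$ has two components, each with
boundary $\Sigma$. We write $\om_\Sigma=\om|_\Sigma$. Let $\cL$ be the
space of smooth contractible loops $v\colon S^1=\R/\Z\to V$, and let
$\Om(v)$ be the $\om$-area of a disk filling $v$. Our sign convention is
$dH=-i_{X_H}\om$. Homology is ungraded and has coefficients in $\Z_2$.

{\em Stability and tameness. }A connected hypersurface is {\em stable} if
it has a 1-form $\lambda$ which is nowhere zero on $\ker\om_\Sigma$ and
satisfies $\ker\om_\Sigma\subset\ker d\lambda$. It is {\em tame} if, for
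some constant $c$,
$$
   \Big|\int\gamma^*\lambda\Big|\leq c\,|\Om(\gamma)|
$$
for all closed characteristics $\gamma\in\cL$, simple or not. A {\em tame
stable homotopy} is a smooth family $(\Sigma_\sigma,\lambda_\sigma)$,
$\sigma\in[0,1]$, of such pairs with a common constant $c$.

{\em Virtual contact type. }Fix a metric on $\Sigma$ and a vector field
$R$ spanning $\ker\om_\Sigma$. The hypersurface is {\em virtually
contact} if on some cover the lift of $\om_\Sigma$ has a primitive
$\lambda$ with $|\lambda|\leq c$ and $\lambda(R)\geq1/c$, for some $c>0$.
A {\em virtually contact homotopy} is a smooth family of such data with a
common constant $c$.

{\em Displaceability. }We call $\Sigma$ {\em displaceable} if
$\phi(\Sigma)\cap\Sigma=\emptyset$ for the time-one map $\phi$ of a
compactly supported time-dependent Hamiltonian.

Our goal is the following result, which is Theorem~1.1 of~\cite{CFP}.

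\begin{theorem}[Cieliebak--Frauenfelder--Paternain]\label{thm:main}
Let $(V,\om)$ be as above.

(a) Every tame stable hypersurface $\Sigma$ has a well-defined Rabinowitz
Floer homology $RFH(\Sigma)$, which tame stable homotopies leave
unchanged.

(b) The same holds for virtually contact hypersurfaces and virtually
contact homotopies, if $\pi_1(\Sigma)\to\pi_1(V)$ is injective.

(c) In both cases $RFH(\Sigma)=0$ when $\Sigma$ is displaceable.

(d) In both cases $RFH(\Sigma)=0$ implies that some closed characteristic
of $\Sigma$ is contractible in $V$.
\end{theorem}

{\em Tame functions. }The two hypotheses enter only through a common
consequence. A {\em defining function} for $\Sigma$ is a smooth
$H\colon V\to\R$ such that $dH$ has compact support and
$\Sigma=H^{-1}(0)$ is a regular level. For $\delta>0$ we call $H$
{\em $\delta$-tame} if $\{|H|\leq\delta\}$ is compact and, for
$(v,\eta)\in\cL\times\R$,
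\begin{equation}\label{eq:tameH}
   \dot v=\eta X_H(v),\quad |H(v)|\leq\delta
   \qquad\Longrightarrow\qquad |\Om(v)|\geq2\delta|\eta|.
\end{equation}
This property survives a decrease of $\delta$, and {\em tame} means
$\delta$-tame for some $\delta$. In a smooth family $H_\sigma$,
$\sigma\in[0,1]$, of defining functions we require one compact set to
support all $dH_\sigma$. The family is {\em tame} if all its members are
$\delta$-tame for the same $\delta$.

\begin{theorem}\label{thm:tame}
Rabinowitz Floer homology $RFH(H)$ is defined for every tame defining
function $H$, and it has the following properties.

(i) Up to isomorphism, it is constant along tame families and unchanged
when $H$ is replaced by $-H$.

(ii) It is zero if $\Sigma=H^{-1}(0)$ is displaceable.

(iii) It is isomorphic to $H_*(\Sigma;\Z_2)$ if no closed characteristic
of $\Sigma$ is contractible in $V$.
\end{theorem}

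{\em The multiplier. }The group $RFH(H)$ is the Floer homology of
$$
   \cA(v,\eta)=\Om(v)-\eta\int_0^1H(v)\,dt,
$$
and the difficulty is to bound $\eta$ along gradient flow lines.
Condition~\eqref{eq:tameH} concerns true orbits. A flow line passes
through approximate orbits, and an approximate orbit of long period need
not be close to a true one.

For stable hypersurfaces this is overcome in~\cite{CFP} by a second
Liapunov function built from $\lambda$. That function needs special
Hamiltonians and almost complex structures, and it has to be estimated
anew for homotopies and for displacement. It is also lost when $\cA$ is
made Morse. So the perturbation is chosen for one action window at a
time, and only a part of each moduli space is counted.

We instead give the $\eta$-line a metric $d\eta^2/\eps(\eta)^2$. When
$\eta$ is bounded, sufficiently good approximate orbits are close to true
ones by the Arzel\`a--Ascoli theorem. It follows that, if $\eps$ decays
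fast enough, a flow line satisfies at each time $s$
$$
   \delta|\eta|\leq|\cA|+1\qquad\text{or}\qquad
   \delta|\p_s\eta|\leq\p_s\cA .
$$
Thus the action bounds either the multiplier or its speed. This works for
all almost complex structures, and it persists under small perturbations.
We obtain a single chain complex, and a single comparison result
(Proposition~\ref{prop:compare}) yields independence of choices, homotopy
invariance and vanishing. The proof uses no result of~\cite{CFP}. The
general facts of Floer theory that it does use are stated in
Section~\ref{ss:floer}, and none of them bounds the multiplier.

{\em Earlier work. }Several steps come from~\cite{CF,CFP}: bounding
$\eta$ by means of an inequality at almost critical points, cutting a
homotopy into short pieces, letting continuation maps distort the action
by a bounded factor, and running the displacing Hamiltonian in its own
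time interval. The collars in Lemma~\ref{lem:stable} are those
of~\cite[Section 2]{CFP}. For invariance in the stable case,
Kang~\cite{Ka} proposed another proof, conditional on a bifurcation
analysis for the Rabinowitz functional.

Rescaling the metric on the multiplier by a constant is studied in finite
dimensions by Schecter and Xu~\cite{SX} and by Frauenfelder and
Weber~\cite{FW}. Weighted Palais--Smale conditions go back to
Cerami~\cite{Ce}, and Contreras~\cite{Co} uses a period-dependent metric
for the Lagrangian action. Functionals which are nonlinear in $\eta$
appear in~\cite{CFO,MMP}, and almost complex structures depending on
$\eta$ in~\cite{AM}. To our knowledge, the use of a weight to pass from
true orbits to flow lines (Lemma~\ref{lem:weight}) is new.

\section{Stable and virtually contact hypersurfaces}\label{sec:hyp}

In this section we show that both classes have tame defining functions.
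Let $H$ be a defining function, and take a collar
$(-r_0,r_0)\times\Sigma$ in which $H$ is the first coordinate $r$. For
small $\delta$ the set $\{|H|\leq\delta\}$ is a compact subset of the
collar. By the Poincar\'e lemma $\om=\om_\Sigma+d\theta$ there, with
$\theta$ vanishing at all points of $\{r=0\}$. An orbit as
in~\eqref{eq:tameH} has the form $v=(r,\gamma)$, where $r$ is constant
and $\gamma$ is a loop in $\Sigma$ which is contractible in $V$. Stokes'
theorem on the cylinder between $\gamma$ and $v$ gives
\begin{equation}\label{eq:stokes}
   \Om(v)=\Om(\gamma)+\int v^*\theta .
\end{equation}

{\bf Stable hypersurfaces. }We call $H$ {\em adapted} to
$(\Sigma,\lambda)$ if the collar can be chosen with $\theta=r\lambda$.

\begin{lemma}\label{lem:stable}
Adapted functions exist. If $(\Sigma_\sigma,\lambda_\sigma)$ is a tame
stable homotopy, then any function adapted to $(\Sigma_0,\lambda_0)$ is
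joined by a tame family to any function adapted to
$(\Sigma_1,\lambda_1)$.
\end{lemma}

\begin{proof}
Choose a smooth family of vector fields $Y_\sigma$ such that
$i_{Y_\sigma}\om$ restricts to $\lambda_\sigma$ on $\Sigma_\sigma$. They
are transverse to $\Sigma_\sigma$, and their flows give collars in which
$\om$ and $\om_{\Sigma_\sigma}+d(r\lambda_\sigma)$ agree at all points of
$\{r=0\}$. Moser's argument~\cite[Lemma 3.14]{MS} corrects the collars so
that the two forms agree for small $|r|$. With the radial primitive of
their difference, the correction is smooth in $\sigma$ and is the
identity when the forms already agree. So we may prescribe the collars
for $\sigma=0,1$ by taking $Y_\sigma=\p_r$ there, the condition on
$Y_\sigma$ being affine.

Flatten $r$ near the ends of the collar and extend it by constants. This
gives adapted functions $H_\sigma$. Near the hypersurface $H_0$ and $H_1$
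equal the prescribed functions, and we join them to these by linear
interpolation.

In the collar $X_H$ is the vector field $R\in\ker\om_\Sigma$ with
$\lambda(R)=1$. Hence for $\eta\neq0$ the loop $\gamma$ is a closed
characteristic with $\int\gamma^*\lambda=\eta$. By~\eqref{eq:stokes} and
tameness,
$$
   |\Om(v)|=|\Om(\gamma)+r\eta|\geq(1/c-\delta)|\eta| .
$$
This gives~\eqref{eq:tameH} for the whole family once $\delta$ is small.
\end{proof}

{\bf Virtually contact hypersurfaces. }Here any defining function will do.

\begin{lemma}\label{lem:virtual}
Let $\Sigma_\sigma$ be a virtually contact homotopy such that
$\pi_1(\Sigma_\sigma)\to\pi_1(V)$ is injective. Then every smooth family
of defining functions for $\Sigma_\sigma$ is tame.
\end{lemma}

\begin{proof}
Choose the collars smoothly in $\sigma$. All constants below are then
independent of $\sigma$. Along $\Sigma$ we have $X_H=hR$ with
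$|h|\geq h_0>0$. For an orbit $v=(r,\gamma)$ with $|r|\leq\delta$,
$$
   \dot\gamma=\eta\big(hR+O(\delta)\big),\qquad
   \int v^*\theta=O(\delta|\eta|).
$$
By injectivity $\gamma$ bounds a disk in $\Sigma$. This disk lifts to the
cover, so $\Om(\gamma)=\int\tilde\gamma^*\lambda$ for a closed lift
$\tilde\gamma$. As $h$ has constant sign along $\gamma$, the bounds on
$\lambda$ and~\eqref{eq:stokes} give
$|\Om(v)|\geq\big(h_0/c-O(\delta)\big)|\eta|$. This
implies~\eqref{eq:tameH} for small $\delta$.
\end{proof}

\section{Floer homology with a weight}\label{sec:floer}

In this section we construct the homology and prove the comparison
result. No hypersurface appears. We allow Hamiltonians which depend
nonlinearly on $\eta$, so that perturbations need no separate treatment.

\subsection{The weighted gradient flow}\label{ss:flow}

A {\em triple} $D=(K,J,\eps)$ consists of the following smooth data.
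\begin{itemize}
\item A {\em Hamiltonian} $K(t,x,\eta)$ on $S^1\times V\times\R$, such
that $\p_\eta K$ is bounded, and $|X_K|$ is bounded for $\eta$ in bounded
sets.
\item Compatible almost complex structures $J=J_{t,\eta}$, whose norms
$|\xi|_J=\om(\xi,J\xi)^{1/2}$ are uniformly equivalent to that of $g$ for
$\eta$ in bounded sets. An example is $J=J_0$.
\item A bounded function $\eps\colon\R\to(0,\infty)$, the {\em weight}.
\end{itemize}
On $\cL\times\R$ we consider the functions
$$
   \cA_K=\Om(v)-\int_0^1K(t,v,\eta)\,dt,\qquad
   P=\Big(\int_0^1|\dot v-X_K|_J^2\,dt\Big)^{1/2},\qquad
   Q=\int_0^1\p_\eta K(t,v,\eta)\,dt,
$$
and the metric
$$
   \|(\xi,\ell)\|^2=\int_0^1|\xi|_J^2\,dt+\frac{\ell^2}{\eps(\eta)^2}.
$$
Then $\|\nabla\cA_K\|^2=P^2+\eps^2Q^2$, and the positive gradient flow
equation is
\begin{equation}\label{eq:flow}
   \p_sv+J(\p_tv-X_K)=0,\qquad \p_s\eta=-\eps(\eta)^2\,Q(v,\eta).
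\end{equation}
The second equation gives $|\p_s\eta|\leq\eps\|\nabla\cA_K\|$. Therefore
\begin{equation}\label{eq:speed}
   \|\nabla\cA_K\|\geq\delta\eps\qquad\Longrightarrow\qquad
   \delta|\p_s\eta|\leq\|\nabla\cA_K\|^2 .
\end{equation}

\subsection{Choice of the weight}\label{ss:weight}

\begin{definition}
Suppose that there is a compact set $V_0\subset V$ such that
\begin{equation}\label{eq:infinity}
   |Q(v,\eta)|>\delta\quad\text{whenever $v$ misses $V_0$.}
\end{equation}
Then we call the Hamiltonian $K$ {\em $\delta$-tame} if, for some
constant $B\geq0$,
\begin{equation}\label{eq:tameK}
   P=0,\quad|Q|\leq\delta\qquad\Longrightarrow\qquad
   \delta|\eta|\leq|\cA_K|+B,
\end{equation}
and we call the triple $D$ {\em $\delta$-admissible} if, for some
constant $B\geq0$,
\begin{equation}\label{eq:adm}
   \|\nabla\cA_K\|\leq\delta\eps(\eta)\qquad\Longrightarrow\qquad
   \delta|\eta|\leq|\cA_K|+B .
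\end{equation}
\end{definition}

Both properties survive a decrease of $\delta$, and we omit $\delta$ when
its value does not matter. The next lemma is the key step.

\begin{lemma}\label{lem:weight}
If $K$ is $\delta$-tame, then for every $J$ there is a weight $\eps\leq1$
for which $(K,J,\eps)$ is $\delta$-admissible.
\end{lemma}

\begin{proof}
With $B$ as in~\eqref{eq:tameK} and $N=1,2,\dots$, put
$$
   Z_N=\big\{(v,\eta):\ |\eta|\leq N,\ \ |Q|\leq\delta,\ \
   \delta|\eta|\geq|\cA_K|+B+1\big\}.
$$
We claim that $P\geq\mu_N$ on $Z_N$ for some $\mu_N>0$. If not, take
$(v_n,\eta_n)\in Z_N$ with $P\to0$. The derivatives $\dot v_n$ are
bounded in $L^2$, and each $v_n$ meets $V_0$ by~\eqref{eq:infinity}. By
completeness and the Arzel\`a--Ascoli theorem, a subsequence converges
uniformly to some $(v,\eta)$. Since $\dot v_n-X_K(t,v_n,\eta_n)\to0$ in
$L^2$, it converges in $W^{1,2}$ and $\dot v=X_K(t,v,\eta)$. So the limit
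is a point of $Z_N$ with $P=0$, contrary to~\eqref{eq:tameK}.

Choose $\eps\leq1$ such that $\delta\eps(\eta)<\mu_N$ for
$N-1\leq|\eta|\leq N$. If $\eta$ lies in this range and
$\|\nabla\cA_K\|\leq\delta\eps(\eta)$, then $|Q|\leq\delta$ and
$P<\mu_N$. Hence $(v,\eta)\notin Z_N$, which gives~\eqref{eq:adm} with
the constant $B+1$.
\end{proof}

\begin{lemma}\label{lem:open}
A $\delta$-admissible triple has a neighbourhood in the strong (Whitney)
$C^\infty$ topology which consists of $\delta/8$-admissible triples.
\end{lemma}

\begin{proof}
Consider the triples $(K+F,J',\eps')$ which satisfy, pointwise,
$$
   |F|\leq1,\quad|\p_\eta F|\leq\tfrac14\delta,\quad
   |X_F|_J\leq\tfrac14\delta\eps,\quad
   \tfrac12|\cdot|_J\leq|\cdot|_{J'}\leq2|\cdot|_J,\quad\eps'\leq2\eps .
$$
They satisfy~\eqref{eq:infinity} with $\delta/8$. Where the new gradient
has norm at most $\delta\eps'/8$, the new quantities obey
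$P'\leq\delta\eps/4$ and $|Q'|\leq\delta/8$. Then $P\leq3\delta\eps/4$
and $|Q|\leq3\delta/8$, so $\|\nabla\cA_K\|\leq\delta\eps$.
Now~\eqref{eq:adm} gives $\delta|\eta|\leq|\cA_{K+F}|+B+1$.
\end{proof}

\subsection{The estimate for the multiplier}\label{ss:estimate}

We treat flow lines and continuation solutions together.

\begin{definition}
A {\em $\delta$-path} is a smooth family of triples
$D_s=(K_s,J_s,\eps_s)$, $s\in\R$, which obeys the bounds of
Section~\ref{ss:flow} uniformly in $s$ and has two further properties.
Outside a set $I$, made of at most two compact intervals of total length
at most $4$, it is locally constant and $\delta$-admissible. For some
constant $B$ and all $s$,
\begin{equation}\label{eq:path}
   |\p_sK_s|\leq\frac{\delta}{32}|\eta|+B,\qquad
   \eps_s^2\,|\p_\eta K_s|\leq B .
\end{equation}
We take $B$ so large that it also serves in~\eqref{eq:adm} for
$s\notin I$.
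\end{definition}

No admissibility is required for $s\in I$. A {\em trajectory} of the path
is a solution of~\eqref{eq:flow}, with $D_s$ in place of $D$, which
converges to critical points as $s\to\pm\infty$. We denote their actions
by $a_\pm$ and set
$$
   e(s)=\|\nabla\cA_{K_s}(v(s),\eta(s))\|^2,\qquad E=\int_\R e\,ds,\qquad
   A=\max\{0,a_+,-a_-\}.
$$

\begin{proposition}\label{prop:estimate}
There is a constant $C\geq0$, depending only on $\delta$ and $B$, such
that every trajectory of a $\delta$-path satisfies
$$
   \delta\sup|\eta|\leq4A+C,\qquad E\leq3A+C,\qquad
   a_-\leq\max\big\{\tfrac32a_+,\tfrac23a_+\big\}+C .
$$
\end{proposition}

\begin{proof}
The number $M=\sup|\eta|$ is finite because the trajectory converges. Put
$\Delta=\delta M/8+4B$. The action $a(s)=\cA_{K_s}(v(s),\eta(s))$ has
derivative $e-\int_0^1\p_sK_s\,dt$. By~\eqref{eq:path}, the second term
has $L^1$-norm at most $\Delta$. Hence
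\begin{equation}\label{eq:energy}
   |a(s)|\leq A+\Delta,\qquad 0\leq E\leq a_+-a_-+\Delta\leq2A+\Delta .
\end{equation}

Consider the Lipschitz function
$$
   u(s)=\max\big\{0,\ \delta|\eta(s)|-(A+\Delta+B)\big\}.
$$
It tends to $0$ as $s\to-\infty$, by~\eqref{eq:adm} at the limiting
critical point. If $u(s)>0$ and $s\notin I$, then the conclusion
of~\eqref{eq:adm} fails, so~\eqref{eq:speed} gives
$\delta|\p_s\eta|\leq e$. For $s\in I$ we have $|\p_s\eta|\leq B$
by~\eqref{eq:path}. Integrating, we find $u\leq E+4\delta B$. Together
with~\eqref{eq:energy} this yields
$$
   \delta M\leq3A+2\Delta+B+4\delta B=3A+\tfrac14\delta M+(9+4\delta)B .
$$
Thus $\delta M\leq4A+C$ and $\Delta\leq A/2+C$ for a suitable $C$.
Now~\eqref{eq:energy} gives the bound on $E$, as well as
$a_-\leq a_++A/2+C$. The last assertion follows by inserting the three
possible values $0$, $a_+$ and $-a_-$ of $A$.
\end{proof}

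\subsection{Compactness, transversality and gluing}\label{ss:floer}

Equation~\eqref{eq:flow} is the parametrized Floer equation of Bourgeois
and Oancea~\cite{BO}, with parameter space $(\R,d\eta^2/\eps^2)$. With
$\eta$ bounded, its analysis is standard. We state what we need.

{\bf Compactness. }We use the monotonicity lemma~\cite[Section 4.3]{Si}.
Suppose that a complete Riemannian manifold has curvature bounded above
and injectivity radius bounded below, and that a bounded symplectic form
uniformly tames an almost complex structure on it. Then there are
$r_1,c_1>0$, depending only on these bounds, with the following property.
If a nonconstant compact connected holomorphic curve passes through the
centre of a ball of radius $r\leq r_1$ and has no boundary in the ball,
then its area in the ball is at least $c_1r^2$. We apply this to graphs,
as Groman does in~\cite{Gr}.

\begin{lemma}\label{lem:compact}
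The trajectories of a $\delta$-path with $a_-\geq a$ and $a_+\leq b$ take
values in a compact subset of $V\times\R$, and their derivatives of each
order are uniformly bounded.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:estimate} bounds $\eta$ and $E$, and hence $|X_K|$.
The graph of $v$ in $\R\times S^1\times V$ is holomorphic for the
structure which equals $J$ on $TV$ and sends $\p_s$ to $\p_t+X_K$, where
$J$ and $X_K$ are evaluated at $\eta(s)$. For a large constant $k$, the
form $\om+k\,ds\wedge dt$ tames this structure uniformly. Over an
$s$-interval of length $3$ the graph has area at most a constant times
$E+1$. Monotonicity bounds the number of disjoint balls of a fixed small
radius centred on its middle third. So $v([s,s+1]\times S^1)$ has
uniformly bounded diameter.

If $s\notin I$ and the loop $v(s)$ misses $V_0$, then
$e(s)\geq\delta^2\eps_s(\eta(s))^2$ by~\eqref{eq:infinity}. As $\eta$ and
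$E$ are bounded, such $s$ form a set of bounded measure. Hence $v$ stays
within bounded distance of $V_0$.

If $dv$ were unbounded, rescaling would produce a nonconstant holomorphic
sphere, which $\om|_{\pi_2(V)}=0$ excludes. Higher derivatives are
bounded by elliptic estimates for the first equation in~\eqref{eq:flow},
alternating with differentiation of the second.
\end{proof}

{\bf Transversality. }A triple is {\em regular} if all critical points
are nondegenerate and the linearization of~\eqref{eq:flow} at each
trajectory is a surjective Fredholm operator. By~\cite[Theorem B]{BO},
generic triples are regular. The proof there is written for a closed
parameter space, but it involves the data only near the compact closure
of each trajectory. Exhausting $V\times\R$ by compact sets and
intersecting the resulting residual sets, we see that regular triples are
dense in the Whitney topology.

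A path between regular triples, or a one-parameter family of such paths,
becomes regular after a generic Whitney-small perturbation of $K_s$ for
$s\in I$. Indeed, the perturbation may depend on $(s,t)$. So an element
of the cokernel of the universal linearization vanishes over $I$, and
then everywhere by unique continuation~\cite[Section 3]{BO}. Such a
perturbation of a $\delta$-path is a $\delta$-path with a larger $B$.

{\bf Gluing. }For regular data with the compactness of
Lemma~\ref{lem:compact}, there are finitely many isolated trajectories
with given limits. For a constant path they are taken modulo translation.
The ends of the one-dimensional moduli spaces correspond bijectively to
the once-broken trajectories with isolated pieces. See~\cite[Section
3]{Sa}, and~\cite{BO2} for the parametrized equation. For a Morse--Bott
functional the same holds with trajectories replaced by cascades, and
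critical points by those of an auxiliary Morse function on the critical
manifold~\cite[Appendix A]{Fr}, \cite{CF}. In our proof cascades are
needed only for Theorem~\ref{thm:tame}(iii).

\subsection{Definition and invariance}\label{ss:def}

Let $D$ be regular and admissible. By~\eqref{eq:infinity},
\eqref{eq:adm} and the Arzel\`a--Ascoli theorem, the critical points in a
compact action interval form a compact set, which is finite by
nondegeneracy. Let $CF^b$ be the space of possibly infinite $\Z_2$-sums
of critical points of action at most $b$, and let
$CF(D)=\bigcup_bCF^b$. Define
$$
   \p w_+=\sum_{w_-}n(w_-,w_+)\,w_-,
$$
where $n(w_-,w_+)$ is the number modulo $2$ of isolated nonconstant
unparametrized trajectories from $w_-$ to $w_+$. Then $\p$ preserves each
$CF^b$, and $\p^2=0$ by Section~\ref{ss:floer}. Put
$HF_a^b=H(CF^b/CF^a)$. As in~\cite{CFP} there are two ways to pass to the
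limit:
$$
   \overline{HF}(D)=\varinjlim_{b\to\infty}\varprojlim_{a\to-\infty}HF_a^b,
   \qquad
   \underline{HF}(D)=\varprojlim_{a\to-\infty}\varinjlim_{b\to\infty}HF_a^b .
$$
Everything below holds for both, and $HF(D)$ denotes either one.

Call a linear map between two such complexes {\em controlled} if it sends
each $CF^b$ into $CF^{f(b)}$, for some increasing homeomorphism $f$ of
$\R$. A controlled chain map induces maps $HF_a^b\to HF_{f(a)}^{f(b)}$,
and so a map on each limit. These maps respect composition, and a
controlled chain homotopy does not change them.

\begin{proposition}\label{prop:compare}
Let $D_0,D_1$ be regular $\delta$-admissible triples such that
$$
   |K_1-K_0|\leq\frac{\delta}{32}|\eta|+\beta
$$
for some constant $\beta$. Then $HF(D_0)\cong HF(D_1)$.
\end{proposition}

\begin{proof}
Join the triples by a family $D_\sigma$, $\sigma\in[0,1]$. Interpolate
$K$ and $\eps$ linearly, and obtain $J$ by polar decomposition from the
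linear interpolation of the metrics. Choose a smooth $\rho$ with $\rho=0$
for $s\leq0$, with $0\leq\rho'\leq1$, and with $\rho(2-s)=1-\rho(s)$. For
$T\geq0$ set
$$
   \rho_T(s)=\rho(T+s)\,\rho(T-s).
$$
Then $|\rho_T'|\leq1$, and $\rho_T\in\{0,1\}$ outside at most two
intervals of total length at most $4$. So $D_{\rho(s)}$, $D_{\rho(-s)}$
and all $D_{\rho_T(s)}$ are $\delta$-paths with a common constant $B$.
The family $D_{\rho_T(s)}$ starts at the constant path $D_0$, and as
$T\to\infty$ it breaks into the first two paths. Perturb the first two
paths to regular ones, and then perturb the family relative to its ends.
The bounds of Proposition~\ref{prop:estimate} and
Lemma~\ref{lem:compact} are uniform in $T$.

We count isolated trajectories of the two paths and of the family, with
input at $s=+\infty$. By Proposition~\ref{prop:estimate} each of them has
$a_-\leq f(a_+)$, where $f(a)=\max\{\frac32a,\frac23a\}+C$. Hence only
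finitely many inputs of action at most $b$ contribute to a given output,
and the counts define controlled maps
$$
   \Phi\colon CF(D_1)\to CF(D_0),\quad
   \Psi\colon CF(D_0)\to CF(D_1),\quad
   S\colon CF(D_0)\to CF(D_0).
$$
The ends of the one-dimensional moduli spaces show that $\Phi$ and $\Psi$
are chain maps, and that
$$
   \Phi\Psi+\mathrm{id}=\p S+S\p .
$$
Here the identity comes from $T=0$, and $\Phi\Psi$ from $T\to\infty$.
Exchanging $D_0$ and $D_1$ gives a controlled homotopy between $\Psi\Phi$
and the identity.
\end{proof}

\begin{definition}
For a tame Hamiltonian $K$ let $HF(K)=HF(D)$, where $D$ is any regular
admissible triple whose Hamiltonian differs from $K$ by a bounded
function.
\end{definition}

If $K$ is $\delta$-tame, then Lemma~\ref{lem:weight},
Lemma~\ref{lem:open} and transversality provide such a $D$ which is
$\delta/8$-admissible. By Proposition~\ref{prop:compare}, the choice of
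$D$ does not matter up to isomorphism. The same proposition, applied with
$\delta/8$, gives

\begin{corollary}\label{cor:compare}
If $K_0,K_1$ are $\delta$-tame and
$|K_1-K_0|\leq\frac{\delta}{256}|\eta|+\beta$ for some constant $\beta$,
then $HF(K_0)\cong HF(K_1)$.\qed
\end{corollary}

\section{Proofs of the theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:tame}}

Let $H$ be a $\delta$-tame defining function, and let
$\chi\colon S^1\to[0,\infty)$ be smooth with integral $1$. Then
$K=\eta\chi(t)H(x)$ is a $\delta$-tame Hamiltonian. Indeed,
\eqref{eq:infinity} holds with
$V_0=\operatorname{supp}dH\cup\{|H|\leq\delta\}$. If $P=0$, then $v$ is a
reparametrized closed orbit of $\eta X_H$, and $H(v)\equiv Q$. If also
$|Q|\leq\delta$, then~\eqref{eq:tameH} gives
$|\cA_K|=|\Om(v)-\eta Q|\geq\delta|\eta|$. We may therefore define
$$
   RFH(H)=HF(\eta H).
$$

(i) Let $H_\sigma$ be a tame family with constant $\delta$, and let
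$\chi_\sigma$ be a smooth family of functions as above. Subdivide $[0,1]$
so that $\chi_\sigma H_\sigma$ changes by at most $\delta/256$ in the
supremum norm on each piece. Corollary~\ref{cor:compare} shows that
$HF(\eta\chi_\sigma H_\sigma)$ is independent of $\sigma$. This proves
invariance. It also shows that $RFH(H)\cong HF(\eta\chi H)$ for every
$\chi$. The substitution $\eta\mapsto-\eta$ identifies the complexes for
$H$ and $-H$.

(ii) Let the time-one map $\phi$ of a compactly supported $G(t,x)$
displace $\Sigma$. Decrease $\delta$ until $\phi$ displaces
$U=\{|H|\leq\delta\}$. After a change of time, $G$ is supported in
$\frac12<t<1$. Take $\chi$ supported in $0<t<\frac12$, and put
$$
   K'=\eta\chi H+G .
$$
If $\dot v=X_{K'}$, then $H(v(t))=Q$ for $0\leq t\leq\frac12$, and
$v(0)=\phi(v(\frac12))$. So $|Q|\leq\delta$ would put $v(0)$ in
$U\cap\phi(U)=\emptyset$. Thus $\cA_{K'}$ has no critical points,
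and~\eqref{eq:tameK} holds vacuously. Adding $G$ does not affect $Q$,
so~\eqref{eq:infinity} holds too. Lemma~\ref{lem:weight} now gives an
admissible triple with Hamiltonian $K'$. It is trivially regular and its
complex is zero. Since $G$ is bounded, this triple computes
$HF(\eta\chi H)\cong RFH(H)$.

(iii) Take $K=\eta H$. By hypothesis the critical set of $\cA_K$ is
$\Sigma\times\{0\}$, where $\Sigma$ is viewed as a set of constant loops.
The kernel of the Hessian at $(x,0)$ consists of the pairs $(\xi,\ell)$
with
$$
   \dot\xi=\ell X_H(x),\qquad\int_0^1dH_x(\xi)\,dt=0 .
$$
Since $\xi$ is periodic and $X_H(x)\neq0$, we get $\ell=0$, and $\xi$ is
a constant vector in $T_x\Sigma$. So $\cA_K$ is Morse--Bott.

Complete $K$ to an admissible triple $D_0$ by Lemma~\ref{lem:weight}. All
critical points have action zero, so all trajectories of $D_0$ are
constant. Its cascade complex is therefore the Morse complex of the
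auxiliary function on $\Sigma$. Neither Proposition~\ref{prop:estimate}
nor Lemma~\ref{lem:compact} uses nondegeneracy. Hence the proof of
Proposition~\ref{prop:compare} applies to $D_0$ and a nearby regular
triple, with the limits on $\Sigma$ constrained to stable and unstable
manifolds of the auxiliary function. It gives
$RFH(H)\cong H_*(\Sigma;\Z_2)$.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

(a) Set $RFH(\Sigma)=RFH(H)$, with $H$ adapted to a stabilizing form.
This function is tame by Lemma~\ref{lem:stable}. If $H$ is adapted to
$\lambda$, then $-H$ is adapted to $-\lambda$. Up to this change of sign,
any two stabilizing forms are joined by a segment of stabilizing forms.
The segment is a tame stable homotopy, because on $\ker\om_\Sigma$ its
members are bounded multiples of one another. So Lemma~\ref{lem:stable}
and Theorem~\ref{thm:tame}(i) show that $RFH(\Sigma)$ is independent of
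$\lambda$ and $H$, and invariant under tame stable homotopies.

(b) Set $RFH(\Sigma)=RFH(H)$, with $H$ any defining function. Up to sign,
any two defining functions are joined by a segment of defining functions.
Every smooth family of hypersurfaces has a smooth family of defining
functions. So independence of $H$ and invariance follow from
Lemma~\ref{lem:virtual} and Theorem~\ref{thm:tame}(i). In particular, the
two definitions agree when both apply.

Part (c) is Theorem~\ref{thm:tame}(ii). Part (d) follows from
Theorem~\ref{thm:tame}(iii), since $H_*(\Sigma;\Z_2)\neq0$.\qed

\begin{remark}
The groups in~\cite{CFP} are defined with $\eps\equiv1$, and the weight
does not change them. The proof above does not depend on this fact. To
check it, we use the estimates by which those groups are defined.

In the virtually contact case, the period-action inequality used
in~\cite[Section 7.1]{CFP} is~\eqref{eq:adm} for $\eps\equiv1$. So the
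Morse--Bott form of Proposition~\ref{prop:compare} identifies the groups.

In the stable case, \cite{CFP} takes an adapted $H$ and a special $J$.
For each action window it makes a small perturbation, and counts the
trajectories on which $|\eta|$ stays below a threshold exceeding the
unperturbed bound. That bound comes from a functional $\widehat\cA$ with
two properties~\cite[Section 4.2]{CFP}. First, $\cA_K-\widehat\cA$
depends only on $v$ and is nondecreasing along solutions of the first
equation in~\eqref{eq:flow}. Second, for small $\delta$, the inequality
$P^2+Q^2\leq\delta^2$ implies $|\eta|\leq C(1+|\widehat\cA|)$.

Neither property involves the weight. Keep $K$ and $J$, and allow any
$s$-dependent weight $\eps_s\leq1$. The critical points in the window
form a compact set, so the first property bounds $\widehat\cA$ along
trajectories. By the second, $\|\nabla\cA_K\|>\delta\eps_s$ once $|\eta|$
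is large, and~\eqref{eq:speed} bounds $\eta$ independently of the weight.
Put the threshold above this bound. Continuation from the weight $1$ to
that of Lemma~\ref{lem:weight} then gives isomorphisms compatible with
changes of window. For the latter weight and perturbations as in
Lemma~\ref{lem:open}, a large threshold discards nothing by
Proposition~\ref{prop:estimate}, and one obtains our $HF_a^b$.
Continuation between these perturbations shifts the action by a uniformly
bounded amount, so both double limits agree with ours.
\end{remark}

\end{document}
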